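\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1.2in,bottom=1.4in,left=1.3in,right=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Int}{int}

\title{A note on time changes and weak conjugacy for surface flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short and elementary proof of a theorem of Le Roux, Passeggi,
  Sambarino and Wolff: on a closed orientable surface, the time one map of a
  $C^1$ vector field is weakly conjugate to the identity.
\end{abstract}

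\maketitle

\section{Introduction}

\subsection{Weak conjugacy}
Two elements of a topological group $G$ are called {\em weakly conjugate} when
no continuous, conjugacy invariant map from $G$ to a Hausdorff space takes
different values on them. Here $G$ will be the identity component
$\Homeo_0(\Sigma)$ of the homeomorphism group of a surface, with the uniform
topology. Weak conjugacy in this group was studied by Le Roux, Passeggi,
Sambarino and Wolff~\cite{LPSW}; for the area preserving setting, see Le Roux,
Seyfaddini and Viterbo~\cite{LSV}.

\subsection{Time one maps}
On the circle, the rotation number separates a non trivial rotation from the
identity. In dimension two no such invariant exists, for any flow.

\begin{theorem}[{\cite[Theorem~1.3]{LPSW}}]\label{thm:main}
  For every $C^1$ vector field $X$ on a closed orientable surface $\Sigma$, the
  time one map of $X$ and the identity are weakly conjugate in
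  $\Homeo_0(\Sigma)$.
\end{theorem}

The statement in~\cite{LPSW} says ``compact surface''; we have written out two
hypotheses that are implicit there. If a boundary is allowed, the rotations of
the closed disk are counterexamples. Orientability is used
in~\cite[Paragraph~2.5]{LPSW}, where each periodic orbit is given an annular
neighborhood. In Section~\ref{sec:other} we extend the proof to surfaces with
boundary, provided no boundary circle is a periodic orbit, and to those fields
on non orientable surfaces to which the original argument applies. Neither
proof treats one-sided periodic orbits.

The original proof starts from Peixoto's theorem on the density of Morse-Smale
vector fields~\cite{Peixoto}. It uses Meyer's Lyapunov functions~\cite{Meyer}
to stop the flow away from the periodic orbits, and then the stable manifold
theorem to classify, up to conjugacy, the flows left in the remaining annuli.
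The proof below needs none of these three theorems, and no classification. Its
only inputs are the basic theory of differential equations and the Poincar\'e
recurrence theorem. We slow the flow down in one flow box at a time, and all
the conjugacies are given by a single formula.

\subsection{Origin of the ideas}
Two ideas come from~\cite{LPSW}: the speed can be changed freely where there is
no recurrence (compare their Lemma~2.3), and a band of periodic orbits can be
perturbed in two ways, so that different orbits survive (their Lemma~2.7 and
Paragraph~2.7). We carry out the first one by means of two classical facts:
cohomologous time changes are conjugate (see~\cite[Section~2.2]{KH}), and a
function is cohomologous to its Birkhoff averages. Farinelli~\cite{Farinelli}
and Navas~\cite{Navas} used the latter to study closures of conjugacy classes
in dimension one. Finally, the squeezing of intervals in
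Lemma~\ref{lem:flexible} is a one-dimensional relative of the $C^0$ density
constructions of Shub~\cite{Shub} and de Oliveira~\cite{Oliveira}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Generalities}
By a {\em field} we mean a continuous vector field $X$ on $\Sigma$ with a
unique trajectory through each point. Its flow is denoted by $\phi_X^t$, and we
write $X\sim Y$ when $\phi_X^1$ and $\phi_Y^1$ are weakly conjugate. A point
$p$ is {\em recurrent} if $\phi_X^{t_n}(p)\to p$ for some sequence
$t_n\to+\infty$; we use the same word for iterates of a partially defined map.
If $a$ is a positive continuous function, then $aX$ is a field, with the same
oriented orbits and the same recurrent points as $X$.

If fields $X_n$ converge uniformly to a field $X$, then
$\phi^1_{X_n}\to\phi^1_X$ uniformly. This follows from Ascoli's theorem, since
a limit of trajectories of the $X_n$ is a trajectory of $X$. Limits in a
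Hausdorff space being unique, we get the following.

\begin{observation}\label{obs:closed}
  If $X_n\sim Y_n$ for all $n$, and if $X_n$ and $Y_n$ converge uniformly to
  fields $X$ and $Y$, then $X\sim Y$.
\end{observation}

\subsection{Outline of the proof}
It is enough to show that $X\sim aX$ when $a$ equals $1$ outside a flow box,
because finitely many such time changes make $X$ as small as we wish. An
averaging argument gives $X\sim aX$ when $a$ equals $1$ at the recurrent
points. To reduce to this case, we perturb $X$ in the box so that it becomes
the limit of two sequences of fields, whose recurrent points in the box lie in
two {\em disjoint} closed sets $L_1$ and $L_2$. Then we write $a=a_1a_2$ with
$a_k=1$ on $L_k$, and each sequence takes care of one factor.

\subsection{Averaging}

\begin{lemma}\label{lem:average}
  Let $X$ be a field, and $a$ a positive continuous function equal to $1$ at
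  every recurrent point of $X$. Then $X\sim aX$.
\end{lemma}

\begin{proof}
  Let $b=1/a$, and for $T>0$ set
  \[
    b_T=\frac1T\int_0^T b\circ\phi_X^t\,dt,\qquad
    u=\int_0^T\Bigl(1-\frac tT\Bigr)\,b\circ\phi_X^t\,dt .
  \]
  The derivative of $u$ along $X$ is $b_T-b$. Consider the fields $Y=X/b=aX$
  and $Z=X/b_T$, and the continuous maps
  \[ H_s(p)=\phi_Y^{\,s\,u(p)}(p),\qquad s\in[0,1]. \]
  On the $Y$-orbit of a point $p$, the map $H_s$ reads
  $t\mapsto t+s\,u(\phi_Y^t(p))$. This has derivative $1-s+s\,b_T/b>0$, is at
  bounded distance from the identity, and commutes with translation by any
  period of $p$. Hence $H_s$ is a bijection of each orbit. As $\Sigma$ is
  compact, $(H_s)$ is an isotopy, and $H_1\in\Homeo_0(\Sigma)$.

  Write $\phi_Z^t(p)=\phi_Y^{\tau(t)}(p)$, with $\tau(0)=0$ and
  $\tau'(t)=(b/b_T)(\phi_Z^t(p))$. The derivative of $\tau(t)+u(\phi_Z^t(p))$
  is $b/b_T+(b_T-b)/b_T=1$, so this function equals $t+u(p)$. In other words
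  $H_1\circ\phi_Z^t=\phi_Y^t\circ H_1$. Thus $aX\sim X/b_T$ for every~$T$.

  By Observation~\ref{obs:closed}, it remains to see that $b_T\to1$ uniformly
  as $T\to\infty$. Otherwise, a weak limit of uniform measures on longer and
  longer orbit segments would be an invariant probability measure $\mu$ with
  $\int b\,d\mu\neq1$. But $\mu$-almost every point is recurrent by
  Poincar\'e's theorem, so $b=1$ almost everywhere.
\end{proof}

\subsection{Flow boxes}\label{ssec:boxes}
From now on $X$ is $C^1$. A {\em box} for $X$ is a square $D=[0,1]^2$ inside a
$C^1$ chart in which $X=\sigma(x,y)\,\partial_x$ with $\sigma>0$. Every point
where $X\neq0$ is interior to a box. We fix a box $D$, and let $I=(0,1)$.

For $y\in I$, let $(0,P(y))$ be the first point, if there is one, where the
forward orbit of $(1,y)$ meets $\{0\}\times I$. By transversality, $P$ is a
bijection between two open subsets $U$ and $V$ of $I$. It is a local
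homeomorphism at $y$, unless the orbit segment from $(1,y)$ to $(0,P(y))$
contains $(0,0)$ or $(0,1)$; this happens for a set $F$ of at most two values
of $y$. Since $\Sigma$ is orientable, $P$ is {\em locally increasing} on
$U\smallsetminus F$.

Given $h\in\Homeo_+([0,1])$, we foliate $D$ by the arcs
\[
  \gamma^h_y(x)=\bigl(x,\;y+\sin^2(\pi x/2)\,(h(y)-y)\bigr),\qquad x\in[0,1],
\]
which join $(0,y)$ to $(1,h(y))$. Let $X_h$ be equal to
$\sigma\cdot(\gamma^h_y)'$ along these arcs, and to $X$ outside $D$. It is
continuous, and agrees with $X$ on $\partial D$. It is a field: for $0<x<1$ its
slope is locally Lipschitz in the vertical coordinate, and distinct arcs reach
the vertical sides transversally, at distinct points. The map $h\mapsto X_h$ is
continuous for the uniform topologies, and $X_{\id}=X$.

The first return map of $X_h$ to $\{0\}\times I$ is $P\circ h$. So a recurrent
point of $X_h$ in $\Int D$ lies on an arc $\gamma_y^h$ such that $y$ is
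recurrent for $P\circ h$.

\subsection{Moving the recurrent points}
Say that $h\in\Homeo_+([0,1])$ is {\em flexible} if there are disjoint closed
subsets $K_1,K_2$ of $I$, and two sequences $(g_{1,n})$, $(g_{2,n})$ converging
to $h$ in $\Homeo_+([0,1])$, such that for $k=1,2$ and all $n$, we have
$g_{k,n}=h$ on $K_k$, and $K_k$ contains all the recurrent points of
$P\circ g_{k,n}$.

\begin{lemma}\label{lem:flexible}
  There are flexible homeomorphisms arbitrarily close to the identity.
\end{lemma}

\begin{proof}
  {\em Two subdivisions.}
  Let $\delta>0$. Choose an increasing sequence $(z_i)_{i\in\Z}$ in $I$, with
  limits $0$ and $1$ and steps less than $\delta$, outside the nowhere dense
  set $\partial U\cup\partial V\cup F\cup P(F)$. By choosing the even terms
  first, we arrange that $P(z_i)\neq z_j$ whenever $i$ is even, $j$ is odd and
  $z_i\in U$.

  For each even $i$, take a compact interval $B_i\subset(z_{i-1},z_{i+1})$
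  around $z_i$, so small that either it misses $U$, or $P$ is an increasing
  embedding of $B_i$ whose image contains no $z_j$ with $j$ odd. The union of
  these $B_i$ is closed in $I$. Hence for each odd $j$ we can take a compact
  interval $A_j\subset(z_{j-1},z_{j+1})$ around $z_j$, so small that either it
  misses $V$, or $P^{-1}$ is an increasing embedding of $A_j$ whose image
  misses this union. Now fill in the gaps: for even $i$ let $A_i$ be the closed
  interval between $A_{i-1}$ and $A_{i+1}$, and for odd $j$ let $B_j$ be the
  one between $B_{j-1}$ and $B_{j+1}$. We obtain two subdivisions
  $(A_i)_{i\in\Z}$ and $(B_i)_{i\in\Z}$ of $I$, such that
  \begin{itemize}
  \item each even $B_i$ misses $U$, or is embedded by $P$ in the interior of an
    even $A_{i'}$;
  \item each odd $A_j$ misses $V$, or is embedded by $P^{-1}$ in the interior
    of an odd $B_{j'}$.
  \end{itemize}
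  We will only consider homeomorphisms $g$ with $g(A_i)=B_i$ for all $i$. They
  are $2\delta$-close to the identity, as
  $A_i\cup B_i\subset(z_{i-1},z_{i+1})$.

  \smallskip
  {\em Recurrent points are periodic.}
  Draw an arrow $i\to j$ when $P(B_i\cap U)$ meets $A_j$. At most one arrow
  leaves an even vertex, and it goes to an even vertex. At most one arrow
  enters an odd vertex, and it comes from an odd vertex. Therefore every closed
  path winds around a simple cycle, whose vertices have the same parity, and
  these cycles are pairwise disjoint.

  A recurrent point $y$ of $P\circ g$ belongs to some $A_i$ to which it returns
  infinitely often. So its itinerary through the subdivision $(A_i)$ follows a
  cycle. Each step along the cycle preserves order, hence the successive
  positions of $y$ in $A_i$ form a monotone sequence. By recurrence this
  sequence is constant: the orbit of $y$ closes up after one turn.

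  \smallskip
  {\em Choosing the periodic orbits.}
  Mark one vertex in each cycle, and require $g$ to be affine on every unmarked
  $A_i$. Let $m$ be the marked vertex of a cycle of length $\ell$. If $m$ is
  even, let
  \[ Q=(P\circ g)^{\ell-1}\circ P\colon B_m\to\Int A_m,
     \qquad r=Q\circ g|_{A_m}, \]
  and if $m$ is odd, go around the cycle backwards and let
  \[ Q=(P^{-1}\circ g^{-1})^{\ell-1}\circ P^{-1}\colon A_m\to\Int B_m,
     \qquad r=Q\circ g^{-1}|_{B_m}. \]
  In both cases $Q$ is an increasing embedding, and it is already determined,
  since it involves $g$ only on unmarked intervals. So choosing $g$ on $A_m$
  amounts to choosing an increasing homeomorphism $r\colon J\to J'$ between two
  given compact intervals, with $J'\subset\Int J$. The periodic orbits that
  follow the cycle correspond to the fixed points of $r$.

  Pick $c_1<c_2$ in $\Int J'$. Let $r_0\colon J\to J'$ be the identity on
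  $[c_1,c_2]$ and affine on each side of this interval. For $k=1,2$, let
  $r_k\colon J\to J'$ fix $c_k$ and be affine on each side of $c_k$. To the
  left of $c_k$ we have $r_0\geqslant\id$ and $r_k>\id$, and to the right the
  inequalities are reversed. Hence $c_k$ is the only fixed point of
  \[ r_{k,n}=\Bigl(1-\frac1n\Bigr)r_0+\frac1n\,r_k,\qquad n\geqslant1. \]

  Define $h$ by choosing $r_0$ in every cycle, and $g_{k,n}$ by choosing
  $r_{k,n}$ in every cycle. Then $g_{k,n}\to h$ uniformly on each $A_i$, hence
  on $[0,1]$, as the lengths of the $B_i$ tend to $0$. Let $K_k$ be the union,
  over all cycles, of the periodic orbits of $P\circ h$ corresponding to $c_k$.
  The sets $K_1$ and $K_2$ are disjoint, and they are locally finite, hence
  closed, in $I$. By construction $g_{k,n}=h$ on $K_k$, and $K_k$ is the set of
  recurrent points of $P\circ g_{k,n}$. Thus $h$ is flexible.
\end{proof}

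\subsection{End of the proof}

\begin{proposition}\label{prop:box}
  Let $D$ be a box for a $C^1$ vector field $X$, and $a$ a positive continuous
  function equal to $1$ outside a compact subset of $\Int D$. Then $X\sim aX$.
\end{proposition}

\begin{proof}
  Let $h$ be flexible, with $K_k$ and $g_{k,n}$ as in the definition. Let $L_k$
  be the set of points of $\Int D$ that lie on an arc $\gamma_y^h$ with
  $y\in K_k$. Since $g_{k,n}=h$ on $K_k$, the set $L_k$ contains all the
  recurrent points of $X_{g_{k,n}}$ in $\Int D$.

  The sets $L_1,L_2$ are disjoint and closed in $\Int D$, so some continuous
  function $\chi\colon\Int D\to[0,1]$ equals $0$ on $L_1$ and $1$ on $L_2$. Set
  $a_1=a^{\chi}$ and $a_2=a^{1-\chi}$ on $\Int D$, and extend both by $1$.
  These functions are continuous, $a=a_1a_2$, and $a_k=1$ at every recurrent
  point of $X_{g_{k,n}}$. Lemma~\ref{lem:average} gives
  \[
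    X_{g_{1,n}}\sim a_1X_{g_{1,n}}
    \qquad\text{and}\qquad
    a_1X_{g_{2,n}}\sim a_2a_1X_{g_{2,n}} .
  \]
  Letting $n\to\infty$, we get $X_h\sim a_1X_h\sim aX_h$ by
  Observation~\ref{obs:closed}. By Lemma~\ref{lem:flexible} we may now let
  $h\to\id$, which gives $X\sim aX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Fix a Riemannian metric with $\|X\|\leqslant1$, and let $0<\varepsilon<1$.
  Cover the compact set $\{\|X\|\geqslant\varepsilon\}$ by the interiors of
  finitely many boxes $D_1,\dots,D_N$. Choose $C^1$ functions
  $s_i\colon\Sigma\to(0,1]$, equal to $1$ outside a compact subset of
  $\Int D_i$, whose product is at most $\varepsilon$ on
  $\{\|X\|\geqslant\varepsilon\}$. Each $D_i$ is also a box for
  $s_1\cdots s_{i-1}X$, so Proposition~\ref{prop:box}, applied $N$ times, gives
  $X\sim s_1\cdots s_NX$. The last field has norm at most $\varepsilon$
  everywhere. By Observation~\ref{obs:closed}, $X\sim0$.
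\end{proof}

\section{Other compact surfaces}\label{sec:other}

\subsection{Boundary}
Suppose that $\Sigma$ is compact and orientable, and that $X$ is $C^1$ and
tangent to $\partial\Sigma$. The rotation number on a boundary circle is a
continuous conjugacy invariant, so periodic boundary circles are in general an
obstruction. If $X$ vanishes on $\partial\Sigma$, Section~\ref{sec:proof}
applies without change and gives $X\sim0$. The same conclusion holds as soon as
$X$ has a zero on each boundary circle, as we now check.

The field $X$ is a uniform limit of fields $Y=\chi X$, where
$\chi\colon\Sigma\to[0,1]$ is $C^1$ and vanishes near the zeros of $X$, so it
suffices to treat such a field $Y$. Every $X$-orbit starting on
$\partial\Sigma$ enters the interior of $\{\chi=0\}$, hence so does every
$X$-orbit starting in some neighborhood $W$ of $\partial\Sigma$. Thus the only
recurrent points of $Y$ in $W$ are zeros. Let $a\colon\Sigma\to[0,1]$ be $C^1$,
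equal to $0$ on $\partial\Sigma$ and to $1$ outside $W$, and let
$a_n=\max(a,\,1/n,\,1-n\|Y\|)$. Lemma~\ref{lem:average} gives $Y\sim a_nY$, and
$a_nY\to aY$ uniformly. Since $aY$ vanishes on $\partial\Sigma$, we get
$Y\sim aY\sim0$.

\subsection{One-sided orbits}
Orientability served only to make $P$ locally increasing. So on any closed
surface, our proof gives $X\sim0$ provided each point where $X\neq0$ is
interior to a box with this property. This covers the fields handled by the
argument of~\cite{LPSW}, namely the Morse-Smale fields whose periodic orbits
are all two-sided. Indeed, a wandering point has a box with $U=\emptyset$, and
a periodic point has a box inside a forward or backward invariant annulus,
which then contains all the orbit segments defining $P$.

Along a one-sided periodic orbit, the return map is decreasing and cannot fix
an interval. The band of periodic orbits on which both proofs rely is then
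unavailable, and we do not know whether the conclusion of
Theorem~\ref{thm:main} still holds.

\end{document}
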